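\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\0}{\mathbf0}
\newcommand{\1}{\mathbf1}

\title{A Two-Forest Bound and Maximal Numbers of Nash Equilibria in Games from Cyclic Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Von Stengel (1999) obtained $n\times n$ games with about $2.414^n$ Nash equilibria by labeling the facets of two dual cyclic polytopes. Each of these polytopes has about $2.598^n$ vertices, and no game has more equilibria than that. We prove that von Stengel's labeling cannot be improved: for all even $m$ and $n$, we determine the exact maximal number of equilibria of an $m\times n$ game whose best-response polytopes are dual cyclic. This was known when one player has at most six strategies, and by computer for $8\times8$ games. The proof rests on a sharp bound for the number of perfect matchings in a union of two forests. We also show that if just one polytope is dual cyclic and the other is arbitrary, then an $n\times n$ game has fewer than $4\cdot2.56^n$ equilibria, which is exponentially below the number of vertices. The growth rate for unrestricted games remains open.
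\end{abstract}

\section{Introduction}

In a bimatrix game, two players choose a row and a column of a pair of payoff matrices. A \em{Nash equilibrium} is a pair of randomized choices from which neither player wants to deviate. A non-degenerate game has finitely many Nash equilibria, and an algorithm that lists them must be prepared for as many as there can be. The equilibria are matching pairs of vertices of two simple polytopes, the \emph{best-response polytopes}, so their maximal number is a question in polytope theory. All games in this paper are non-degenerate.

\citet{QS} conjectured that this number is $2^n-1$ for $n\times n$ games. That is correct for $n\le4$ \citep{Keiding,MP} and for $n=5$ \citep{ITvS25}. It fails for all larger~$n$, because \citet{vS} constructed games with on the order of $(1+\sqrt2)^n/\sqrt n$ equilibria. In the other direction, \citet{Keiding} noted that the Upper Bound Theorem of \citet{McMullen} gives a bound of order $(3\sqrt3/2)^n/\sqrt n$. The main open problem is where the true growth rate lies between $2.414$ and $2.598$.

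Both numbers come from the \emph{dual cyclic polytopes}, which have the most vertices for their dimension and number of facets. Von Stengel takes two of them and matches their facets by swapping neighbors in pairs. There are two obvious ways to try to close the gap from below. One is to choose a better matching among the $(2n)!$ possible ones. The other is to keep one dual cyclic polytope and design the second polytope to fit it. \citet{ITvS26} showed that the swap is optimal for $m\times n$ games from dual cyclic polytopes when $m$ is $4$ or $6$ and $n$ is even, and verified this by computer for $8\times8$ games.

We show that the first way gains nothing in any even dimensions (Theorem~\ref{t:two}). If both best-response polytopes of a $2a\times2b$ game are dual cyclic, then the game has at most
\[
D(a,b)+D(a-1,b-1)-1
\]
Nash equilibria, where $D$ denotes the Delannoy numbers, and the swap attains this number. For square games of size $6$, $8$ and $10$, the maxima are $75$, $383$ and $2003$. We also show that the second way cannot reach the rate $2.598$ (Theorem~\ref{t:one}): one dual cyclic polytope limits the rate to $2.56$, whatever the other polytope is. We do not determine the growth rate for all games. Neither theorem applies if both polytopes are arbitrary, and we do not expect $2.56$ to be sharp.

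For the first result, we regard equilibria as perfect matchings in the union of a red and a blue cycle. The induction works for a larger class of graphs. Our \emph{two-forest bound} says that any union of a red and a blue forest has at most $D(a,b)$ perfect matchings with $a$ red and $b$ blue edges. The three terms of the Delannoy recurrence arise from a vertex of degree at most three.

The second result needs an obstruction whose effect is exponential. The clique bound and the stable-set bound of \citet{ITvS25} cannot provide one, because the graph of a simple $m$-polytope has a stable set that contains a fraction $1/(m+1)$ of its vertices. Our \emph{product bound} applies to a face that is a product of simplices. For example, a product of $k$ triangles has $3^k$ vertices, of which the stable-set bound allows at least two thirds. The product bound allows only $(2\sqrt2)^k$. The vertices of a dual cyclic polytope can be partitioned into such products.

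Several ingredients are known. \citet{BSS} found the complex of von Stengel's equilibria in their study of sparse polynomial systems, and expressed its size by Delannoy numbers. Perfect matchings were used for labeled cyclic polytopes by \citet{CMvS}. Contracting a vertex of degree two is a standard step in matching theory \citep{LP}. The proof of the product bound orients a polytope by a linear function, as do \citet{McMullen} and \citet{Kalai}. Its estimate is a weighted form of the face count for balanced complexes \citep{Stanley}.

Section~\ref{s:prelim} collects the facts we need. Section~\ref{s:match} translates equilibria into matchings. The two-forest bound is proved in Section~\ref{s:forest} and applied in Section~\ref{s:two}. The product bound is proved in Section~\ref{s:product} and applied in Section~\ref{s:one}.

\section{Preliminaries on bimatrix games and polytopes}
\label{s:prelim}

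Write $[k]=\{1,\ldots,k\}$. Let $(A,B)$ be an $m\times n$ game with $m,n\ge2$, and let $N=m+n$. Adding a constant to all payoffs does not affect the equilibria, so we take them to be positive. The best-response polytopes are
\[
P=\{x\in\mathbb R^m\mid x\ge\0,\ B^\top x\le\1\},\qquad
Q=\{y\in\mathbb R^n\mid Ay\le\1,\ y\ge\0\}.
\]
Number the $N$ inequalities of each polytope in the order shown. The \emph{labels} of a point are the numbers of the inequalities that are binding at that point. An \emph{equilibrium} is a pair $(x,y)\in P\times Q$ such that each element of $[N]$ is a label of $x$ or of~$y$. One equilibrium is $(\0,\0)$. The others, after rescaling, are the Nash equilibria. So the number of Nash equilibria is one less than the number of equilibria. The game is \emph{non-degenerate} if no point of $P$ has more than $m$ labels and no point of $Q$ has more than $n$ labels.

\begin{lemma}
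\label{l:games}
\textup{(a)} In a non-degenerate game, $P$ and $Q$ are simple, and every inequality that is binding somewhere defines its own facet. The equilibria are the pairs of vertices whose label sets are complementary in~$[N]$.

\textup{(b)} Take a simple $m$-polytope and a simple $n$-polytope, each with $N$ facets labeled by $[N]$, that have a pair of vertices with complementary label sets. Up to affine maps and a common renaming of the labels, these are the best-response polytopes of a non-degenerate game.
\end{lemma}

For (a) see \citet[Section~3]{ITvS25}, and for (b) see \citet[Proposition~2.1]{vS}. If $(x,y)$ is an equilibrium, we call $x$ an \emph{equilibrium vertex} and $y$ its \emph{partner}. Each determines the other.

A polytope is \emph{dual cyclic} if it has the combinatorial type of the polar of a cyclic polytope. When we say this of $P$ or $Q$, we mean that it has $N$ facets. A \emph{run} in a string of bits is a maximal block of consecutive 1's. A \emph{Gale string} is a string in which every run with a 0 on both sides has even length.

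\begin{lemma}[\citealp{Gale}]
\label{l:gale}
The facets of a dual cyclic $d$-polytope can be listed in an order, called a \emph{Gale order}, with the following property. A set of $d$ facets is the set of facets through a vertex if and only if its indicator string is a Gale string.
\end{lemma}

The \emph{Delannoy numbers} are given by $D(0,0)=1$, by $D(a,b)=0$ if $a<0$ or $b<0$, and otherwise by
\begin{equation}
\label{rec}
D(a,b)=D(a-1,b)+D(a,b-1)+D(a-1,b-1).
\end{equation}
They satisfy $D(a,b)=D(b,a)$. With $\lambda=1+\sqrt2$, induction gives $D(a,b)\le\lambda^{a+b}$, since $2\lambda^{-1}+\lambda^{-2}=1$.

\begin{lemma}
\label{l:identity}
For $a,b\ge1$,
\[
(a+b)\bigl(D(a,b-1)+D(a-1,b-1)\bigr)=b\,\bigl(D(a,b)+D(a-1,b-1)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\Delta=1-u-v-uv$. By (\ref{rec}), the generating function $\sum D(a,b)u^av^b$ is $1/\Delta$. The two sides of the claim are therefore the coefficients of $u^av^b$ in
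\[
\Bigl(u\frac{\partial}{\partial u}+v\frac{\partial}{\partial v}\Bigr)\frac{v(1+u)}{\Delta}
\qquad\text{and}\qquad
v\frac{\partial}{\partial v}\,\frac{1+uv}{\Delta}.
\]
Both expressions equal $v(1+2u-u^2)/\Delta^2$.
\end{proof}

\section{Equilibria as perfect matchings}
\label{s:match}

A \emph{two-colored graph} is a finite graph without loops in which every edge is red or blue. Parallel edges are allowed, and two of them form a cycle. For such a graph $G$, let $M_G(a,b)$ be the number of perfect matchings with $a$ red and $b$ blue edges. This number is zero unless $G$ has $2(a+b)$ vertices.

Suppose that $P$ and $Q$ are both dual cyclic. We define the \emph{graph of the game} on the vertex set $[N]$. Its red edges form a cycle that visits the labels in a Gale order of~$P$. If $m$ is odd, we insert one extra vertex into this cycle between the last label and the first, and give it no blue edges. The blue edges are defined from $Q$ and $n$ in the same way.

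\begin{lemma}
\label{l:match}
If $P$ and $Q$ are dual cyclic and $G$ is the graph of the game, then the number of equilibria is $M_G(\lceil m/2\rceil,\lceil n/2\rceil)$.
\end{lemma}

\begin{proof}
Let $S\subset[N]$ have size $m$, and let $S^+$ consist of $S$ and the extra red vertex, if there is one. Then $S^+$ has even size and is a proper subset of the red cycle, so it splits into arcs. With at most one exception, these arcs are the runs of $S$ that have a 0 on both sides. Since $|S^+|$ is even, $S$ gives a Gale string if and only if all arcs have even size. This holds if and only if $S^+$ is the vertex set of a red matching. That matching is unique, because each arc is a path.

The same applies to $[N]\setminus S$ and the blue cycle. An extra vertex can only be covered in its own color, so the claim follows from Lemmas~\ref{l:games}(a) and~\ref{l:gale}.
\end{proof}

For even $m$ and $n$, the \emph{swap labeling} of \citet{vS} gives $P$ the Gale order $1,2,\ldots,N$, and $Q$ the Gale order $2,1,4,3,\ldots,N,N-1$. We recall its count.

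\begin{lemma}
\label{l:swap}
For $a,b\ge1$, the swap labeling defines a $2a\times2b$ game with at least $D(a,b)+D(a-1,b-1)$ equilibria.
\end{lemma}

\begin{proof}
Arrange the $a+b$ blocks $\{2t-1,2t\}$ in a circle, reading labels modulo~$N$. The two labels of a block are joined by a red and by a blue edge. Two consecutive blocks are covered by the red edge $\{2t,2t+1\}$ together with the blue edge $\{2t-1,2t+2\}$. So we get a perfect matching from every tiling of the circle by three kinds of tiles: one block with a red edge, one block with a blue edge, and two blocks with one edge of each color.

Consider the tilings with $a$ red and $b$ blue edges. By (\ref{rec}), in $D(a,b)$ of them no tile joins the last block to the first, and in $D(a-1,b-1)$ of them one does. Now apply Lemmas~\ref{l:games}(b) and~\ref{l:match}.
\end{proof}

\section{The two-forest bound}
\label{s:forest}

The \emph{cycle rank} of a graph is the number of edges, minus the number of vertices, plus the number of components. It is zero exactly for forests. Deleting edges or vertices does not increase it, and deleting an edge of a cycle lowers it by one. The \emph{red rank} and \emph{blue rank} of a two-colored graph are the cycle ranks of its red and blue subgraphs.

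Suppose the vertex $u$ has exactly two blue edges, $up$ and $uq$, with $p\ne q$. We \emph{fold} $G$ at $u$ as follows: delete $u$, delete all edges between $p$ and $q$, and identify $p$ with~$q$.

\begin{lemma}
\label{l:fold}
Let $G'$ be obtained by folding $G$ at $u$.

\textup{(a)} Exactly $M_{G'}(a,b-1)$ of the matchings counted by $M_G(a,b)$ cover $u$ by a blue edge.

\textup{(b)} If the red edges of $G-u$ form a forest, then $G'$ has red rank at most one.

\textup{(c)} If the blue edges of $G$ form a spanning tree, so do those of $G'$. If they form a Hamilton cycle of length at least four, then those of $G'$ form a Hamilton cycle.
\end{lemma}

\begin{proof}
A perfect matching of $G$ that contains $up$ or $uq$ has no edge between $p$ and $q$. Its remaining edges form a perfect matching of $G'$. Conversely, in a perfect matching of $G'$, the edge at the identified vertex comes from exactly one of $p$ and $q$, and we match $u$ to the other one. This proves (a).

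Identifying two vertices lowers the number of vertices by one and does not raise the number of components, which gives (b). In both cases of (c), no blue edge joins $p$ and $q$. So the blue subgraph of $G'$ arises by contracting $up$ and $uq$.
\end{proof}

For integers $r,s\ge0$, define
\[
D_{r,s}(a,b)=\sum_{i=0}^r\sum_{j=0}^s\binom ri\binom sj\,D(a-i,b-j).
\]
These numbers are nondecreasing in $r$ and $s$. Pascal's rule gives
\begin{equation}
\label{pascal}
D_{r,s}(a,b)=D_{r-1,s}(a,b)+D_{r-1,s}(a-1,b)\qquad(r\ge1),
\end{equation}
and (\ref{rec}) can be written as
\begin{equation}
\label{rec2}
D(a,b)=D(a-1,b)+D_{1,0}(a,b-1)\qquad((a,b)\ne(0,0)).
\end{equation}

\begin{theorem}[Two-forest bound]
\label{t:forest}
A two-colored graph $G$ with red rank $r$ and blue rank $s$ satisfies
\[
M_G(a,b)\le D_{r,s}(a,b).
\]
In particular, $M_G(a,b)\le D(a,b)$ if both colors form forests.
\end{theorem}

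\begin{proof}
We use induction on the number of vertices and, for a fixed number of vertices, on $r+s$. We may assume that $a,b\ge0$ and that $G$ has $2(a+b)>0$ vertices, since the claim is clear otherwise. The statement is symmetric in the two colors.

Suppose first that $r+s>0$, say $r>0$. Let $e=uv$ be an edge of a red cycle. A perfect matching either avoids $e$ or contains it, so
\begin{equation}
\label{split}
M_G(a,b)=M_{G-e}(a,b)+M_{G-u-v}(a-1,b).
\end{equation}
Both graphs on the right have red rank at most $r-1$ and blue rank at most~$s$. The claim follows by induction and (\ref{pascal}).

Now let $r=s=0$. Adding edges cannot decrease $M_G(a,b)$, so we may assume that each color forms a spanning tree. Then $G$ has fewer than twice as many edges as vertices, and some vertex $u$ has degree at most three. It has edges of both colors. By symmetry, we may assume that it has exactly one red edge $uv$, and one or two blue edges.

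The matchings that contain the red edge $uv$ are counted by $M_{G-u-v}(a-1,b)$, which is at most $D(a-1,b)$ by induction. We claim that at most $D_{1,0}(a,b-1)$ matchings cover $u$ by a blue edge. If $u$ has one blue edge, delete its two ends, and induction gives the smaller bound $D(a,b-1)$. If $u$ has two blue edges, fold at~$u$. By Lemma~\ref{l:fold}, the new graph has red rank at most one and blue rank zero, and induction gives the claim. By (\ref{rec2}), the total is at most $D(a,b)$.
\end{proof}

For the graph of a game, Theorem~\ref{t:forest} is within a constant factor of the truth. To obtain the exact maximum, we show that a Hamilton cycle need not be charged for its rank.

\begin{lemma}
\label{l:cycle}
Let $G$ have red rank $r$, and let its blue edges form a Hamilton cycle. If $a\ge1$, then $M_G(a,b)\le D_{r,0}(a,b)$.
\end{lemma}

\begin{proof}
If $b=0$, delete all blue edges and apply Theorem~\ref{t:forest}. So we may assume that $b\ge1$ and that $G$ has $2(a+b)\ge4$ vertices. We use induction on the number of vertices and then on~$r$.

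If $r>0$, apply (\ref{split}) to an edge $e=uv$ of a red cycle. The first term is at most $D_{r-1,0}(a,b)$ by induction. The blue edges of $G-u-v$ form a forest, so the second term is at most $D_{r-1,0}(a-1,b)$ by Theorem~\ref{t:forest}. Now use (\ref{pascal}).

If $r=0$, some vertex $u$ has at most one red edge. If it has one, deleting its two ends leaves two forests. So by Theorem~\ref{t:forest}, at most $D(a-1,b)$ matchings cover $u$ by a red edge. For the other matchings, fold at~$u$. By Lemma~\ref{l:fold}, we obtain a smaller graph with a blue Hamilton cycle and red rank at most one, and $a$ is unchanged. By induction, there are at most $D_{1,0}(a,b-1)$ such matchings. Now use (\ref{rec2}).
\end{proof}

\section{Games with two dual cyclic polytopes}
\label{s:two}

\begin{theorem}
\label{t:two}
Let $a,b\ge1$. Among the non-degenerate $2a\times2b$ games whose best-response polytopes are both dual cyclic, the maximal number of Nash equilibria is
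\[
D(a,b)+D(a-1,b-1)-1.
\]
It is attained by the swap labeling.
\end{theorem}

\begin{proof}
Let $G$ be the graph of such a game. Each color forms a Hamilton cycle on the $2(a+b)\ge4$ labels. By Lemma~\ref{l:match}, the number of equilibria is $M=M_G(a,b)$.

Fix a label $u$ and fold at~$u$. The red edges of $G-u$ form a path. By Lemma~\ref{l:fold}, the folded graph has red rank at most one and a blue Hamilton cycle. By Lemmas~\ref{l:fold}(a) and~\ref{l:cycle}, at most
\[
D_{1,0}(a,b-1)=D(a,b-1)+D(a-1,b-1)
\]
of the $M$ matchings cover $u$ by a blue edge. Each of the $M$ matchings covers exactly $2b$ labels by blue edges. Summing over all $u$, we get
\[
2b\,M\le2(a+b)\bigl(D(a,b-1)+D(a-1,b-1)\bigr).
\]
By Lemma~\ref{l:identity}, this says that $M\le D(a,b)+D(a-1,b-1)$. Lemma~\ref{l:swap} gives equality for the swap labeling. Removing the equilibrium $(\0,\0)$ gives the stated number.
\end{proof}

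Odd dimensions, and products with $o(n)$ factors, do not raise the growth rate above $\lambda$ either.

\begin{corollary}
\textup{(a)} If $P$ and $Q$ are dual cyclic, then an $m\times n$ game has at most $2D(\lceil m/2\rceil,\lceil n/2\rceil)$ equilibria.

\textup{(b)} If $P$ and $Q$ have $N$ facets each and are products of $r$ and $s$ dual cyclic polytopes, respectively, then the game has at most $2^{(r+s)/2}\lambda^{(m+n+r+s)/2}$ equilibria.
\end{corollary}

\begin{proof}
For (a), the graph of the game has red and blue rank one. By (\ref{rec}), $D_{1,1}(a,b)=2D(a,b)$ for $(a,b)\ne(0,0)$. Now apply Lemma~\ref{l:match} and Theorem~\ref{t:forest}.

For (b), use one cycle for each factor, with an extra vertex if the factor has odd dimension. As in Lemma~\ref{l:match}, distinct equilibria give distinct perfect matchings. These have a fixed number $a\le(m+r)/2$ of red edges and $b\le(n+s)/2$ of blue edges. The ranks are $r$ and $s$, and
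\[
D_{r,s}(a,b)\le(1+\lambda^{-1})^{r+s}\lambda^{a+b}=2^{(r+s)/2}\lambda^{a+b}.\qedhere
\]
\end{proof}

\section{The product bound}
\label{s:product}

In this section, $P$ and $Q$ are the best-response polytopes of any non-degenerate game. Let $L(y)$ be the label set of a vertex $y$ of~$Q$. Define
\[
\phi(0)=1,\qquad\phi(d)=2\sqrt d\quad\text{for }d\ge1.
\]

\begin{theorem}[Product bound]
\label{t:product}
Let $W_0,C_1,\ldots,C_k$ be disjoint sets of labels with $|C_i|=d_i+1$. Let $Y$ be the set of vertices $y$ of $Q$ such that $L(y)$ consists of $W_0$ and exactly one label from each $C_i$. Then
\[
|Y|\le\phi(d_1)\cdots\phi(d_k).
\]
In particular, a face of $P$ that is combinatorially a product of simplices of dimensions $d_1,\ldots,d_k$ contains at most $\phi(d_1)\cdots\phi(d_k)$ equilibrium vertices.
\end{theorem}

\begin{proof}
A set $C_i$ with one element can be moved into $W_0$, so assume that all $d_i\ge1$. Choose a linear function $f$ that takes distinct values on the vertices of~$Q$. Since $Q$ is simple, for every vertex $y$ and every $j\in L(y)$ there is exactly one edge at $y$ that leaves the facet with label~$j$. Let $T(y)$ be the set of those $j$ for which $f$ decreases along this edge.

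For $W\subseteq L(y)$, consider the face of $Q$ whose points have all labels in~$W$. Its edges at $y$ correspond to the labels in $L(y)\setminus W$. So $y$ minimizes $f$ on this face if and only if
\begin{equation}
\label{interval}
T(y)\subseteq W\subseteq L(y).
\end{equation}
A face has only one minimizing vertex. Hence any set $W$ fulfills (\ref{interval}) for at most one vertex~$y$.

Now choose $W$ at random. Start with $W_0$. Independently for each $i$, add at most one label of $C_i$: each label is chosen with probability $1/(2d_i)$, and no label with the remaining probability $(d_i-1)/(2d_i)$. Let $\pi(y)$ be the probability of (\ref{interval}). These events are disjoint, so $\sum_{y\in Y}\pi(y)\le1$.

Let $y\in Y$, and let $j_i$ be its label in $C_i$. If $j_i\in T(y)$, then (\ref{interval}) requires that $j_i$ is chosen, which has probability $1/(2d_i)$. Otherwise it requires that $j_i$ or no label is chosen from $C_i$, which has probability $1/2$. The number $\pi(y)$ is the product of these $k$ probabilities.

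Define $\pi'(y)$ in the same way for the function $-f$. This replaces $T(y)$ by $L(y)\setminus T(y)$ and exchanges the two cases for every~$i$. Thus $\pi(y)\pi'(y)=\prod_i1/(4d_i)$, and the inequality of arithmetic and geometric means gives
\[
|Y|\prod_{i=1}^k\frac1{2\sqrt{d_i}}
=\sum_{y\in Y}\sqrt{\pi(y)\pi'(y)}
\le\sum_{y\in Y}\frac{\pi(y)+\pi'(y)}2\le1.
\]

For the last statement, let $F$ be such a face of~$P$. Each facet of $F$ is cut out by one further label, because $P$ is simple. Let $C_i$ consist of the labels of the $d_i+1$ facets that come from the $i$th simplex, and let $W_0$ consist of the labels that no point of $F$ has. A vertex of $F$ lacks exactly the labels in $W_0$ and one label from each $C_i$. So its partner, if it has one, belongs to~$Y$.
\end{proof}

\section{Games with one dual cyclic polytope}
\label{s:one}

For $0<t<1$, let
\[
\Psi(t)=\sum_{d\ge0}\phi(d)\,t^d=1+2\sum_{d\ge1}\sqrt d\;t^d.
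\]

\begin{theorem}
\label{t:one}
Consider a non-degenerate $m\times n$ game in which $P$ is dual cyclic and $Q$ is arbitrary. For every $t$ with $0<t<1$, the game has at most
\begin{equation}
\label{psi}
2\,t^{-m/2}\,\Psi(t)^{\lceil n/2\rceil}
\end{equation}
equilibria. In particular, an $n\times n$ game with at least one dual cyclic best-response polytope has fewer than $4\cdot2.56^n$ equilibria.
\end{theorem}

\begin{proof}
List the labels in a Gale order of $P$. By Lemma~\ref{l:gale}, each vertex of $P$ has a string
\[
1^{g_0}\,0\,1^{g_1}\,0\cdots0\,1^{g_n},
\qquad g_0+\cdots+g_n=m,\qquad g_1,\ldots,g_{n-1}\text{ even}.
\]
For an equilibrium vertex, the $n$ zeros are the labels of its partner.

Let $k=\lceil n/2\rceil$ and $\ell_i=g_{2i-2}+g_{2i-1}$ for $i\in[k]$. We put two vertices into the same \emph{class} if they have the same tuple $(\ell_1,\ldots,\ell_k)$. Fix a class, and let $d_i=\lfloor\ell_i/2\rfloor$.

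For $2i\le n$, zero number $2i$ is at position $\ell_1+\cdots+\ell_i+2i$ throughout the class. Let $W_0$ be the set of labels at these positions. Zero number $2i-1$ lies in a window of $\ell_i+1$ consecutive positions. These $k$ windows are disjoint from each other and from $W_0$.

If $i=1$ then $g_{2i-1}$ is even, and if $i>1$ then $g_{2i-2}$ is even. So zero number $2i-1$ has an even distance from a specified end of its window. This confines it to a set $C_i$ of $d_i+1$ labels. By Theorem~\ref{t:product}, the class contains at most $\phi(d_1)\cdots\phi(d_k)$ equilibrium vertices.

Next, at most two classes have the same tuple $(d_1,\ldots,d_k)$. Indeed, $\ell_i$ is even unless $i=1$, or $n$ is odd and $i=k$. In the latter case, $\ell_k$ is determined by $\ell_1+\cdots+\ell_k=m$. So the tuple and the parity of $\ell_1$ determine the class. Since $d_1+\cdots+d_k\le m/2$, the number of equilibria is at most
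\[
2\sum_{d_1+\cdots+d_k\le m/2}\ \prod_{i=1}^k\phi(d_i)
\ \le\ 2\,t^{-m/2}\sum_{d_1,\ldots,d_k\ge0}\ \prod_{i=1}^k\phi(d_i)\,t^{d_i},
\]
which is (\ref{psi}).

Now let $m=n$. By exchanging the players if necessary, we may assume that $P$ is the dual cyclic polytope. Take $t=0.35$. The first six terms of $\sum_{d\ge1}\sqrt d\,t^d$ add up to less than $0.6438$. The seventh term is below $0.00171$, and each later term is less than $0.375$ times the one before. So the remaining terms add up to less than $0.0028$. Hence $\Psi(t)<2.2932$ and $\Psi(t)/t<6.552<2.56^2$. The bound (\ref{psi}) is then at most
\[
2\sqrt{\Psi(t)}\,\bigl(\Psi(t)/t\bigr)^{n/2}<4\cdot2.56^n.\qedhere
\]
\end{proof}

The exponential loss is not special to square games. We have $\phi(d)\le d+1$, with strict inequality for $d\ge2$, so $\Psi(t)<(1-t)^{-2}$. For $t=m/(m+2n)$, the quantity $t^{-m/2}(1-t)^{-n}$ is within a polynomial factor of $\binom{n+\lfloor m/2\rfloor}{n}$, and a dual cyclic polytope $P$ has at least that many vertices. So if $m$ and $n$ grow at a fixed ratio, then only an exponentially small fraction of its vertices can be equilibrium vertices. For fixed $m$, in contrast, this fraction can tend to one \citep{ITvS26}.

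\end{document}
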